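\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\tu}{\tilde u}
\newcommand{\tth}{\tilde\theta}
\newcommand{\Pp}{P^\perp}
\newcommand{\D}{\mathcal D_h}
\newcommand{\oc}{\overline c}

\title{Dynamic subscales as an implicit turbulence model:\\ exact laws, anomalous dissipation and frame dependence\\ of non-residual VMS approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We ask whether the dissipation of a variational multiscale finite element method with dynamic orthogonal subscales is the physical dissipation of a turbulent flow. The setting is three-dimensional periodic generalised Newtonian flow with finite-energy data. The viscosity and the mesh size tend to zero at unrelated rates. For a momentum-conserving form of the method, on arbitrary quasi-uniform meshes, we prove that the computed velocity obeys the time-dependent four-fifths law of Kolmogorov, with the numerical dissipation as dissipation rate. No hypothesis on the solution is needed. If the velocities converge in $L^3$ to a flow that does not come to rest, the numerical dissipation converges locally to the Duchon--Robert measure of the limit, whatever the stabilisation constants. These laws do not guarantee the physical answer. We construct a smooth datum and a fixed H\"older force for which Navier--Stokes flows lose almost all their energy in the inviscid limit, while the method loses none. After a small rigid motion of the box, which has no physical effect, the method dissipates exactly the Navier--Stokes amount.
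\end{abstract}

\section{Introduction}

Stabilised finite element methods are routinely used for turbulent flows on meshes far coarser than the viscous scale, with no turbulence model added. This practice is called implicit large-eddy simulation (LES). It is a main application of the variational multiscale (VMS) methods with dynamic orthogonal subscales \cite{Cod,CPGB,CC}; see \cite{CBCP,Esc} for computations. It rests on the belief that the subscales remove energy at the rate at which the cascade supplies it, so that the result does not depend on the details of the stabilisation. Guasch and Codina \cite{GC} supported this belief by arguments from statistical fluid mechanics. Numerical evidence for related schemes is given in \cite{FKMW}, and the question is surveyed in \cite{FKL}; see also \cite{BH}.

The available numerical analysis addresses other regimes. For generalised Newtonian flows, Barrenechea, Castillo, Codina, Pastene and Vega \cite{BCCPV} proved stability of the non-residual dynamic method, and error estimates for small smooth solutions and large viscosity. Reynolds-robust estimates \cite{GJN} need a solution that stays smooth as the viscosity vanishes, which excludes anomalous dissipation. Convergence to suitable weak solutions \cite{Gue,BG} is proved at fixed viscosity, so that the mesh eventually resolves the viscous scale. In the inviscid setting, conditional convergence to statistical solutions is known for spectral viscosity methods \cite{LMP}.

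For the continuous equations, the notion of turbulent dissipation is precise. Duchon and Robert \cite{DR} identified the local energy defect of a weak Euler solution with the limit of the viscous dissipation. It vanishes above Onsager's exponent $1/3$ \cite{CET}, and it is linked to third-order velocity increments by Kolmogorov's four-fifths law \cite{Eyi,BCPW,Nov,Dri}. Forced Navier--Stokes flows with anomalous dissipation have been built from mixing flows \cite{BDL,Che}. We know of no counterpart of these results for a finite element method. The difficulty is that the stabilisation controls only certain projections of the convective term, of the pressure gradient and of the divergence. It gives no uniform bound on the velocity gradient.

This paper provides such counterparts, and shows where the belief above fails. There are three results.
\begin{enumerate}
\item The computed velocity satisfies the time-dependent four-fifths law. The error is bounded in terms of the data, and is small for $(\mu_0+h)^{1/4}\ll\ell\ll1$, where $\mu_0$ is the largest viscosity and $h$ is the mesh size (Theorem~\ref{thm:45}).
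\item Along sequences that converge in $L^3$, the numerical dissipation converges to the Duchon--Robert measure of the limit (Theorem~\ref{thm:DR}). It vanishes above the exponent $1/3$ (Corollary~\ref{cor:Ons}).
\item For one fixed datum and force, the method misses the whole Navier--Stokes dissipation in one frame of reference, and reproduces it exactly in another. Both statements hold for all stabilisation constants (Theorem~\ref{thm:frame}). Hence the limit of the method is not Galilean invariant, and it can be wrong by an amount of order one at the largest scale of the flow.
\end{enumerate}
The first two results concern the method of \cite{BCCPV} with two changes that restore conservation of momentum. They hold for every polynomial degree on unstructured meshes. The third holds with or without these changes, on uniform meshes of cubes. All results are semi-discrete and periodic. We do not prove the compactness assumed in the second result, which is also unknown for the Navier--Stokes equations.

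Section~\ref{sec:prel} collects the finite element tools, and Section~\ref{sec:form} defines the problem and the method. Section~\ref{sec:an} proves the exact laws. Section~\ref{sec:frame} treats anomalous dissipation and frame dependence. Conclusions are drawn in Section~\ref{sec:conc}.

\section{Notation and preliminaries}\label{sec:prel}

\subsection{Notation}

Let $\Omega=(\mathbb R/\mathbb Z)^3$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the product and norm of $L^2(\Omega)$. The norms of $L^q(\Omega)$ and $W^{m,q}(\Omega)$ are $\|\cdot\|_q$ and $\|\cdot\|_{m,q}$. The symmetric gradient is $\nabla^s$, the Leray projection is $\mathbb P$, and $\delta_zu(x)=u(x+z)-u(x)$. Unless we say otherwise, the constant in $\lesssim$ depends only on the mesh regularity, the polynomial degree and the stabilisation constants.

\subsection{Preliminaries}

The space $S_h$ consists of continuous periodic finite elements of degree $k\ge1$. These are either $P_k$ elements on a shape-regular quasi-uniform family of tetrahedral meshes, or $Q_k$ elements on uniform meshes of cubes of side $h$. Let $I_h$ be the nodal interpolant, $P$ the $L^2$-projection onto $S_h$ (applied componentwise), and $\Pp=I-P$. For $1\le r\le q\le\infty$, $z_h\in S_h$ and $m=1,2$,
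\begin{gather}
h\|\nabla z_h\|_q\lesssim\|z_h\|_q\lesssim h^{3/q-3/r}\|z_h\|_r,\label{eq:inv}\\
\|Pz\|_q\lesssim\|z\|_q,\qquad \|\Pp z\|_q+h\|\nabla\Pp z\|_q\lesssim h^m\|\nabla^mz\|_q;\label{eq:proj}
\end{gather}
see \cite{DDW} for the $L^q$-stability. The Ritz projection $R_h$ of the Laplacian satisfies
\begin{equation}\label{eq:ritz}
\|\nabla(z-R_hz)\|_q\lesssim h\|\nabla^2z\|_q,\qquad q=2,3.
\end{equation}
Indeed, $R_h$ is stable in $H^1$, it is stable in $W^{1,\infty}$ on the torus by the interior estimates of \cite{SW}, and one interpolates. We also need the discrete commutator property \cite{Ber}, in the following form.

\begin{lemma}\label{lem:comm}
Let $y_h,z_h\in S_h$ and $1\le q\le\infty$. Then
\begin{equation}\label{eq:comm}
\|\Pp(\phi z_h)\|_q+h\|\nabla\Pp(\phi z_h)\|_q\lesssim\min\bigl\{h\|\nabla\phi\|_\infty\|z_h\|_q,\ h^2\|\phi\|_{2,\infty}\|z_h\|_{1,q}\bigr\}.
\end{equation}
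If $\pi=(I-I_h)(y_hz_h)$ and $1/r+1/s=1/2$, then
\begin{equation}\label{eq:prod}
\|\pi\|+h\|\nabla\pi\|\lesssim h\|\nabla y_h\|_r\|z_h\|_s.
\end{equation}
\end{lemma}

\begin{proof}
Let $x_K$ be a point of an element $K$. On $K$,
\[
(I-I_h)(\phi z_h)=(I-I_h)[(\phi-\phi(x_K))z_h]
=(I-I_h)[(\phi-\phi(x_K))(z_h-z_h(x_K))]+z_h(x_K)(I-I_h)\phi .
\]
Estimate these expressions and their gradients in $L^\infty(K)$, use the equivalence of norms on polynomials, and sum over $K$. This gives \eqref{eq:comm} with $I-I_h$ in place of $\Pp$, and \eqref{eq:prod} when $\phi=y_h$. Finally use $\Pp=\Pp(I-I_h)$, \eqref{eq:inv} and \eqref{eq:proj}.
\end{proof}

\section{Continuous problem and finite element formulation}\label{sec:form}

\subsection{Governing equations}

We consider
\begin{equation}\label{eq:NS}
\partial_tu+u\cdot\nabla u-\div\bigl(2\mu(x,|\nabla^su|)\nabla^su\bigr)+\nabla p=f,\qquad \div u=0,\qquad u(0)=u_0,
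\end{equation}
with solenoidal data $u_0\in L^2$ and $f\in L^1(0,T;L^2)$. The viscosity is continuous, is Lipschitz in its second argument, and satisfies $0\le\mu\le\mu_0$. Neither monotonicity nor a positive lower bound is required. This covers the laws of \cite{BCCPV}, and the Euler equations $\mu=0$.

Let $u\in L^\infty(0,T;L^2)\cap L^3((0,T)\times\Omega)$ be a weak Euler solution, with $-\Delta p=\div\div(u\otimes u)$. Its Duchon--Robert defect is the distribution
\begin{equation}\label{eq:DR}
D[u]=f\cdot u-\partial_t\tfrac12|u|^2-\div\bigl((\tfrac12|u|^2+p)u\bigr).
\end{equation}
By \cite{DR}, it is the limit as $\ell\to0$ of the energy flux $\frac14\int\nabla\varphi_\ell(z)\cdot\delta_zu\,|\delta_zu|^2\,dz$, where $\varphi_\ell$ is an even mollifier.

\subsection{Non-residual VMS formulation with dynamic subscales}

Fix any $c_1,c_2>0$ and a constant $\mu_c\in[0,\mu_0]$. As in \cite{BCCPV}, the stabilisation parameters are
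\[
\tau_1^{-1}=c_1\frac{\mu_c}{h^2}+c_2\frac{\|u_h\|_\infty}{h},\qquad \tau_2=\frac{h^2}{c_1}\,\tau_1^{-1}.
\]
Put $\oc(a,u,v)=\frac12(a\cdot\nabla u,v)-\frac12(a\cdot\nabla v,u)$ and $\mu_h=\mu(x,|\nabla^su_h|)$. The unknowns are $u_h\in S_h^3$, a pressure $p_h\in S_h$ of zero mean, and two subscales $\tu_1,\tu_2$ orthogonal to $S_h^3$. With $u^*=u_h+\tu_2$, they satisfy
\begin{align}
(\partial_tu_h,v_h)+\oc(u^*,u_h,v_h)+(2\mu_h\nabla^su_h,\nabla^sv_h)+(\nabla p_h,v_h)\qquad&\notag\\
+\,\tau_2(\Pp\div u_h,\div v_h)-(\tu_1,u_h\cdot\nabla v_h)&=(f,v_h),\label{eq:mom}\\
(u^*,\nabla q_h)&=0,\label{eq:mass}\\
\partial_t\tu_1+\tau_1^{-1}\tu_1+\Pp(u_h\cdot\nabla u_h)&=0,\label{eq:s1}\\
\partial_t\tu_2+\tau_1^{-1}\tu_2+\Pp\nabla p_h&=0,\label{eq:s2}
\end{align}
for all $v_h\in S_h^3$ and $q_h\in S_h$. Initially $\tu_1=0$, and $u^*$ is the $L^2$-projection of $u_0$ onto $V^*=S_h^3\oplus\Pp\nabla S_h$. The discrete energy, dissipation density and dissipation rate are
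\begin{gather*}
E_h=\tfrac12\bigl(\|u_h\|^2+\|\tu_1\|^2+\|\tu_2\|^2\bigr),\\
\varepsilon_h=2\mu_h|\nabla^su_h|^2+\tau_1^{-1}\bigl(|\tu_1|^2+|\tu_2|^2\bigr)+\tau_2|\Pp\div u_h|^2,\qquad \D=\int_\Omega\varepsilon_h\,dx .
\end{gather*}

\begin{remark}\label{rem:diff}
The equations differ from those of \cite{BCCPV} in two places. The transport velocity in $\oc$ is $u^*$ instead of $u_h$; for this idea and its relation to momentum conservation see \cite{HW,CPGB}. Also, the coupling with $\tu_1$ uses $u_h\cdot\nabla$ instead of $u_h\cdot\nabla+\frac12\div u_h$. Without these changes, \eqref{eq:mom} contains non-linear terms that need not vanish for constant $v_h$, and we cannot show that they are small for rough flows. The two sets of equations agree whenever $\div u_h=0$ and $\tu_2=0$.
\end{remark}

\section{Numerical analysis}\label{sec:an}

\subsection{Existence and stability of the semi-discrete problem}

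The following quantity measures the subscales and the defect of incompressibility:
\[
\rho_h=\|\tu_1\|+\|\tu_2\|+h\|\div u_h\|\lesssim E_h^{1/2}.
\]

\begin{lemma}\label{lem:en}
Problem \eqref{eq:mom}--\eqref{eq:s2} has a unique solution on $[0,T]$. With $M=\|u_0\|+\int_0^T\|f\|\,dt$,
\begin{equation}\label{eq:en}
\frac{dE_h}{dt}+\D=(f,u_h),\qquad E_h(t)+\int_0^t\D\,ds\le\tfrac12M^2 .
\end{equation}
Moreover,
\begin{equation}\label{eq:rho}
\|u_h\|_\infty\,\rho_h^2\lesssim h\D,\qquad \|u_h-\mathbb Pu_h\|\lesssim\rho_h .
\end{equation}
\end{lemma}

\begin{proof}
We eliminate the pressure as in \cite{BCCPV}. The space $V^*$ contains $\nabla S_h$; let $J^*$ be the orthogonal complement. Then $u^*(0)\in J^*$. For $w\in J^*$, test \eqref{eq:mom} with $Pw$ and \eqref{eq:s2} with $\Pp w$, and add. Together with \eqref{eq:s1}, this is a locally Lipschitz finite-dimensional system for $(u^*,\tu_1)$. The choice $w\in\nabla S_h$ then determines $p_h$. Testing with $u_h,\tu_1,\tu_2$ gives \eqref{eq:en}, and hence global existence.

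By \eqref{eq:mass} and \eqref{eq:inv}, $h\|P\div u_h\|\lesssim\|\tu_2\|$. Thus $\tau_1^{-1}\rho_h^2\lesssim\D$, which gives the first part of \eqref{eq:rho}. For the second, $(u_h,\nabla z)=-(\div u_h,\Pp z)-(\tu_2,\nabla Pz)\lesssim\rho_h\|\nabla z\|$ for all $z\in H^1$.
\end{proof}

\subsection{Conservation form of the method}

Since the subscales are dynamic, the total velocity $U_h=u_h+\tu_1+\tu_2$ satisfies an evolution equation that can be tested with arbitrary functions. The next lemma shows that this is the Euler equation with an extra stress. That stress is no larger than a viscous stress with the same dissipation and with one of the effective viscosities
\[
\nu_h=\mu_0+h\|u_h\|_\infty,\qquad \bar\nu_h=\mu_0+h\|u_h\|\le\mu_0+hM .
\]

\begin{lemma}\label{lem:cons}
For almost every $t$,
\begin{equation}\label{eq:cons}
\partial_tU_h+\div(u_h\otimes u_h)+\nabla p_h=Pf+\mathcal R_h\quad\text{in }H^{-1},
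\end{equation}
where
\begin{equation}\label{eq:R}
|\langle\mathcal R_h,w\rangle|\lesssim\D^{1/2}\min\bigl\{\nu_h^{1/2}\|\nabla w\|,\ \bar\nu_h^{1/2}\|\nabla^2w\|\bigr\}.
\end{equation}
\end{lemma}

\begin{proof}
For $v_h\in S_h^3$ put $\pi=(I-I_h)(u_h\cdot v_h)$. By \eqref{eq:mass},
\[
\oc(u^*,u_h,v_h)=-(u^*\cdot\nabla v_h,u_h)+\tfrac12(u^*,\nabla\pi).
\]
Therefore \eqref{eq:mom} reads
\begin{equation}\label{eq:momG}
(\partial_tu_h,v_h)-(u_h\otimes u_h,\nabla v_h)+(\nabla p_h,v_h)+G(v_h)=(f,v_h),
\end{equation}
with
\begin{align*}
G(v_h)&=(2\mu_h\nabla^su_h,\nabla^sv_h)+\tau_2(\Pp\div u_h,\div v_h)+G_0(v_h),\\
G_0(v_h)&=-(\tu_1,u_h\cdot\nabla v_h)-(\tu_2\cdot\nabla v_h,u_h)+\tfrac12(\tu_2,\nabla\pi)-\tfrac12(\div u_h,\pi).
\end{align*}
Take $v_h=Pw$, and add \eqref{eq:s1} and \eqref{eq:s2} tested with $w$. This gives \eqref{eq:cons} with
\[
\langle\mathcal R_h,w\rangle=-G(Pw)+(u_h\div u_h,\Pp w)-\tau_1^{-1}(\tu_1+\tu_2,\Pp w).
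\]
By \eqref{eq:prod} and \eqref{eq:proj}, for $(r,s)=(2,\infty)$ and $(r,s)=(4,4)$,
\[
|G_0(Pw)|+|(u_h\div u_h,\Pp w)|\lesssim\rho_h\|u_h\|_s\|\nabla w\|_r .
\]
Since $\|u_h\|_4^2\le\|u_h\|_\infty\|u_h\|$, estimate \eqref{eq:rho} gives
\begin{equation}\label{eq:rho2}
\rho_h\|u_h\|_\infty\lesssim(\nu_h\D)^{1/2},\qquad \rho_h\|u_h\|_4\lesssim(\bar\nu_h\D)^{1/2}.
\end{equation}
As $\|\nabla w\|_4\lesssim\|\nabla^2w\|$, these terms obey \eqref{eq:R}. The viscous term is $\lesssim(\mu_0\D)^{1/2}\|\nabla w\|$. Finally $c_1\tau_2=h^2\tau_1^{-1}\lesssim\nu_h$, so the two remaining terms are
\[
\lesssim(\nu_h\D)^{1/2}\bigl(\|\Pp\div Pw\|+h^{-1}\|\Pp w\|\bigr)\lesssim(\nu_h\D)^{1/2}h^{m-1}\|\nabla^mw\|,\qquad m=1,2.
\]
It remains to note that $h^2\nu_h\lesssim\bar\nu_h$ by \eqref{eq:inv}.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:G}
|G(v_h)|\lesssim(\nu_h\D)^{1/2}\|\nabla v_h\|\qquad\text{for all }v_h\in S_h^3 .
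\end{equation}

\subsection{The four-fifths law}

For $h\le\ell<1/2$, the longitudinal third-order structure function of the computed velocity is
\[
\mathcal S_h(\ell)=\frac1{4\pi}\int_{|n|=1}\int_\Omega(n\cdot\delta_{\ell n}u_h)^3\,dx\,dS(n).
\]
Following the approach of \cite{Eyi,Nov} for the continuous equations, we filter with a matrix kernel,
\[
K_\ell(z)=\frac5{4\pi\ell^5}\bigl((\ell^2-|z|^2)I+z\otimes z\bigr)\mathbf 1_{|z|<\ell},\qquad \int K_\ell\,dz=I .
\]
Let $W_h=\mathbb PU_h$. The energy below the scale $\ell$, and the size of the fluctuations at that scale, are
\[
e_h(\ell)=E_h-\tfrac12(W_h,K_\ell*W_h),\qquad m_h(\ell)=\sup_{|z|\le\ell}\|\delta_zu_h\|+\rho_h .
\]

\begin{theorem}[Four-fifths law]\label{thm:45}
Let $f\in L^1(0,T;H^1)$. For almost every $t$,
\begin{equation}\label{eq:45}
\Bigl|\frac54\frac{\mathcal S_h(\ell)}{\ell}+\D+\frac{d}{dt}e_h(\ell)\Bigr|
\lesssim\D^{1/2}\min\Bigl\{\frac{\nu_h^{1/2}m_h(\ell)}{\ell},\ \frac{(\bar\nu_hE_h)^{1/2}}{\ell^2}\Bigr\}+\ell\,\|\nabla f\|E_h^{1/2}.
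\end{equation}
In particular, the integral of the left-hand side over $(0,T)$ is
\[
\lesssim M^2T^{1/2}(\mu_0+hM)^{1/2}\ell^{-2}+\ell M\int_0^T\|\nabla f\|\,dt .
\]
\end{theorem}

\begin{proof}
Write $K=K_\ell$, $u=u_h$, $W=W_h$, and sum over repeated indices.

\textbf{Step 1:} \emph{The cubic term.} We compute
\[
X=\int\!\!\int_\Omega\delta_zu_i\,\delta_zu_j\,\delta_zu_l\,dx\;\partial_lK_{ij}(dz)
\]
in two ways; here $\partial_lK_{ij}$ is a finite measure and $u$ is Lipschitz. For any vector $y$, the expression $y_iy_jy_l\partial_lK_{ij}$ vanishes inside the ball. On the sphere it equals $-5(4\pi\ell^3)^{-1}(n\cdot y)^3dS$. Hence $X=-5\mathcal S_h(\ell)/\ell$.

Now expand the increments, with $u'=u(x+z)$. The terms $u'u'u'$ and $uuu$ cancel. Since $\partial_lK_{ij}$ is odd and is symmetric in $i,j$, the other terms combine into
\[
X=\int\!\!\int_\Omega\bigl(2u_iu_ju_l'+4u_i'u_ju_l\bigr)dx\;\partial_lK_{ij}(dz)
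=-2(u\otimes u,K*\div u)-4(u\otimes u,\nabla K*u).
\]
As $\div W=0$, we obtain
\begin{equation}\label{eq:cubic}
(u\otimes u,\nabla K*W)=\frac54\frac{\mathcal S_h(\ell)}{\ell}+Z,\qquad
Z=\bigl(u\otimes u,\ \nabla K*(W-u)+\tfrac12K*\div(W-u)\bigr).
\end{equation}

\textbf{Step 2:} \emph{The balance.} By isotropy, $\widehat K(\xi)$ is a real combination of $I$ and $\xi\otimes\xi$. So convolution with $K$ is self-adjoint and commutes with $\mathbb P$. Test \eqref{eq:cons} with the solenoidal field $K*W$, and subtract the result from \eqref{eq:en}:
\[
\frac54\frac{\mathcal S_h(\ell)}{\ell}+\D+\frac d{dt}e_h(\ell)=(Pf,U_h-K*W)-Z-\langle\mathcal R_h,K*W\rangle .
\]
Since $f$ is solenoidal, the first term on the right equals $(f-K*f,W)-(\Pp f,U_h-K*W)$. It is $\lesssim\ell\|\nabla f\|E_h^{1/2}$.

\textbf{Step 3:} \emph{The remainders.} By \eqref{eq:rho}, $\|W-u\|\lesssim\rho_h$. Each measure $\partial_lK_{ij}$ has zero integral and total variation $\lesssim\ell^{-1}$. Hence $\|\partial_lK_{ij}*g\|\lesssim\ell^{-1}\sup_{|z|\le\ell}\|\delta_zg\|$. In $Z$ we move the convolution onto $u\otimes u$, and find
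\[
|Z|\lesssim\ell^{-1}m_h(\ell)\,\rho_h\|u\|_\infty,\qquad \|\nabla K*W\|\lesssim\ell^{-1}m_h(\ell).
\]
The Fourier transform of the indicator of the unit ball in $\mathbb R^3$ is $O(|\xi|^{-2})$, and so are its derivatives. Hence $\|\nabla^2K_{ij}*g\|\lesssim\ell^{-2}\|g\|$. H\"older's inequality with exponents $2,4,4$ and the Sobolev embedding give
\[
|Z|\lesssim\ell^{-2}\|u\|\,\rho_h\|u\|_4,\qquad \|\nabla^2K*W\|\lesssim\ell^{-2}E_h^{1/2}.
\]
Now \eqref{eq:45} follows from \eqref{eq:R} and \eqref{eq:rho2}. The last statement follows from \eqref{eq:en}.
\end{proof}

\begin{corollary}\label{cor:45}
Let $T=\infty$. Suppose that $E_h\le E_*$ and $\|f\|_{1,2}\le F$ for all $t$. Then
\[
\limsup_{t\to\infty}\Bigl|\frac1t\int_0^t\Bigl(\frac{\mathcal S_h(\ell)}{\ell}+\frac45\D\Bigr)ds\Bigr|\le C\bigl((\mu_0+h)^{1/2}\ell^{-2}+\ell\bigr),
\]
where $C$ depends on $E_*$ and $F$, but not on $h$, $\ell$ or the viscosity law.
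\end{corollary}

\begin{proof}
Average \eqref{eq:45} in time. We have $|e_h(\ell)|\lesssim E_*$, and the long-time average of $\D$ is $\lesssim FE_*^{1/2}$ by \eqref{eq:en}.
\end{proof}

\begin{remark}
The first entry of the minimum in \eqref{eq:45} can be evaluated during a simulation. If $m_h(\ell)\simeq(\D\ell)^{1/3}$, as Kolmogorov's theory predicts, the resulting term is small compared with $\D$ when $\ell\gg(\nu_h^3/\D)^{1/4}$. This is the Kolmogorov length for the viscosity $\nu_h$.
\end{remark}

\subsection{Local limit of the numerical dissipation}

We now fix the data and take a sequence of meshes and viscosity laws with $h\to0$ and $\mu_0\to0$.

\begin{theorem}[Identification of the dissipation]\label{thm:DR}
Suppose that $u_h\to u$ in $L^3((0,T)\times\Omega)$, and that $\|u(t)\|>0$ for almost every $t$. Then $u$ is a weak Euler solution with data $u_0,f$, and
\[
\varepsilon_h\longrightarrow D[u]\qquad\text{in the sense of distributions on }(0,T)\times\Omega .
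\]
In particular, $D[u]$ is a non-negative measure. The limit of $\varepsilon_h$ depends on the meshes, the degree, the constants $c_1,c_2$ and the rheology only through $u$.
\end{theorem}

\begin{proof}
Here constants may also depend on $M$ and on the test function.

\textbf{Step 1:} \emph{Small quantities.} For smooth $\psi$, \eqref{eq:inv} and \eqref{eq:proj} give
\[
h\|u_h\|_\infty+h\|u_h\|_{1,3}\lesssim\|u_h-P\psi\|_3+h\|\psi\|_{1,\infty}.
\]
By density, the left-hand side tends to zero in $L^3(0,T)$. Therefore
\[
A_h:=(\nu_h\D)^{1/2}\to0,\qquad B_h:=h\|u_h\|_{1,3}\|u_h\|_3^2\to0\qquad\text{in }L^1(0,T).
\]
By \eqref{eq:rho}, $\int_0^T\|u_h\|\rho_h^2\,dt\lesssim h$. Since $\rho_h$ is bounded and $\|u_h\|\to\|u\|>0$ in measure, $\rho_h\to0$ in $L^2(0,T)$. So $\div u=0$. Passing to the limit in \eqref{eq:cons} with solenoidal test functions shows that $u$ is a weak Euler solution with the stated data.

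\textbf{Step 2:} \emph{The pressure.} Test \eqref{eq:momG} with $P\nabla q_h$ and \eqref{eq:s2} with $\nabla q_h$, and add. The time derivatives cancel by \eqref{eq:mass}, leaving
\[
(\nabla p_h,\nabla q_h)=(u_h\otimes u_h,\nabla P\nabla q_h)-\bigl[G(P\nabla q_h)+(\tau_1^{-1}\tu_2+f,\Pp\nabla q_h)\bigr].
\]
Write $p_h=p_h^1+p_h^2$, where $p_h^1,p_h^2\in S_h$ have zero mean and correspond to the two terms on the right. For $g$ of zero mean, let $-\Delta z=g$ and $q_h=R_hz$. Then $(p_h^i,g)=(\nabla p_h^i,\nabla q_h)$. By \eqref{eq:inv}--\eqref{eq:ritz} and elliptic regularity,
\[
\|\nabla P\nabla q_h\|_s+h^{-1}\|\Pp\nabla q_h\|_s\lesssim\|g\|_s,\qquad s=2,3 .
\]
Duality and \eqref{eq:G} now give
\begin{equation}\label{eq:p}
\|p_h^1\|_{3/2}\lesssim\|u_h\|_3^2,\qquad \|p_h^1\|\lesssim\|u_h\|_\infty^{1/2}\|u_h\|_3^{3/2},\qquad \|p_h^2\|\lesssim A_h+h\|f\| .
\end{equation}
For smooth $g$, $\nabla P\nabla q_h\rightharpoonup\nabla^2z$ weakly in $L^3$, while $u_h\otimes u_h$ converges strongly in $L^{3/2}$. Hence $p_h^1\rightharpoonup p$ in $L^{3/2}((0,T)\times\Omega)$. Also $p_h^2\to0$ in $L^1(0,T;L^2)$.

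\textbf{Step 3:} \emph{The local balance.} Let $\phi\in C_c^\infty((0,T)\times\Omega)$ and $\eta=\Pp(\phi u_h)$. Test \eqref{eq:mom} with $v_h=\phi u_h-\eta$, \eqref{eq:s1} with $\phi\tu_1$ and \eqref{eq:s2} with $\phi\tu_2$, and add. We examine the terms using \eqref{eq:inv}, \eqref{eq:comm} and \eqref{eq:rho2}. Note that $h^{-1}\|\eta\|+\|\nabla\eta\|\lesssim1$.

The viscous term is $\int2\phi\mu_h|\nabla^su_h|^2+O(A_h)$. The divergence term is
\[
\int\phi\,\tau_2|\Pp\div u_h|^2+\tau_2\bigl(\Pp\div u_h,\ \Pp(\phi P\div u_h)+u_h\cdot\nabla\phi-\div\eta\bigr),
\]
and its second part is $O(A_h)$. The two terms that couple $u_h$ and $\tu_1$ add up to
\[
\bigl(\tu_1,\ u_h\cdot\nabla\eta-(u_h\cdot\nabla\phi)u_h-\Pp(\phi P(u_h\cdot\nabla u_h))\bigr)=O(\rho_h\|u_h\|_\infty)=O(A_h).
\]
The convective term is
\[
-\tfrac12(|u_h|^2,u^*\cdot\nabla\phi)-\oc(u^*,u_h,\eta)=-\tfrac12(|u_h|^2,u_h\cdot\nabla\phi)+O(A_h+B_h).
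\]
Indeed, the parts containing $\tu_2$ are $O(\rho_h\|u_h\|_\infty)$, and $\oc(u_h,u_h,\eta)=O(B_h)$ by the second bound in \eqref{eq:comm}.

By \eqref{eq:mass}, $(u^*,\nabla(\phi p_h))=(u^*,\nabla\Pp(\phi p_h))$. The pressure terms are therefore
\[
(\nabla p_h,\phi u_h-\eta)+(\Pp\nabla p_h,\phi\tu_2)=-(p_h,u_h\cdot\nabla\phi)+H(p_h),
\]
where, for $q\in S_h$,
\[
H(q)=-(\nabla q,\eta)-(\div u_h,\Pp(\phi q))+\bigl(\tu_2,\ \nabla\Pp(\phi q)-q\nabla\phi-\Pp(\phi P\nabla q)\bigr).
\]
For $s=2,3$, with conjugate exponent $s'$, we have $|H(q)|\lesssim h\|u_h\|_{1,s}\|q\|_{s'}+\rho_h\|q\|$. So \eqref{eq:p} and \eqref{eq:rho} give
\[
|H(p_h^1)|\lesssim B_h+(h\D)^{1/2}\|u_h\|_3^{3/2},\qquad |H(p_h^2)|\lesssim\|p_h^2\| .
\]
Both tend to zero in $L^1(0,T)$. Integrating in time, we conclude that
\[
\iint\phi\,\varepsilon_h=\iint\Bigl[\tfrac12\bigl(|u_h|^2+|\tu_1|^2+|\tu_2|^2\bigr)\partial_t\phi+\bigl(\tfrac12|u_h|^2+p_h\bigr)u_h\cdot\nabla\phi+\phi\,Pf\cdot u_h\Bigr]+o(1).
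\]
By Steps 1 and 2, the right-hand side converges to $\langle D[u],\phi\rangle$.
\end{proof}

The condition $\|u(t)\|>0$ is used because, when $\mu_c=0$, the subscales are not damped in a fluid at rest. It is not needed in the next statement.

\begin{corollary}[Onsager threshold]\label{cor:Ons}
If $u_h$ is bounded in $L^3(0,T;B^\sigma_{3,\infty})$ for some $\sigma>1/3$, then $\int_0^T\D\,dt\to0$.
\end{corollary}

\begin{proof}
By \eqref{eq:cons} and \eqref{eq:R}, the functions $t\mapsto(U_h,w)$ are equicontinuous for each smooth solenoidal $w$. For smooth $w$ and $z$, orthogonality and \eqref{eq:mass} give $(U_h-u_h,w)=O(h)$ and $(u_h,\nabla z)=O(h)$. So any subsequence has a further subsequence along which $u_h(t)\rightharpoonup u(t)$ in $L^2$ for every $t$, with $\div u=0$. The Besov bound makes the convergence strong in $L^3((0,T)\times\Omega)$, and $u$ is a weak Euler solution by Lemma~\ref{lem:cons}.

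Weakly continuous Euler solutions in $L^3(0,T;B^\sigma_{3,\infty})$, $\sigma>1/3$, satisfy the energy equality \cite{CET}; a force in $L^1(0,T;L^2)$ does not affect that proof. By \eqref{eq:en} and lower semicontinuity,
\[
\limsup\int_0^T\D\,dt\le\tfrac12\|u_0\|^2+\int_0^T(f,u)\,dt-\tfrac12\|u(T)\|^2=0 .\qedhere
\]
\end{proof}

\section{Anomalous dissipation and frame dependence}\label{sec:frame}

The preceding results relate the numerical dissipation to the flow that the method computes. We now compare that flow with the Navier--Stokes flow. In this section the meshes consist of $N^3$ cubes, $h=1/N$, and
\[
T=3,\qquad u_0=\theta_0e_3,\qquad \theta_0=\sqrt2\cos2\pi x_1,\qquad\text{so that }\|u_0\|=1 .
\]
Fix $V(t)=V_1(t)e_1+V_2(t)e_2$, where $V_1\in C_c^\infty(1,\frac32)$ and $V_2\in C_c^\infty(\frac32,2)$ have zero integral. Assume that each $V_j$ equals a constant $V_0>0$ on some interval $J_j$. The function $V$ may be arbitrarily small.

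Suppose that a force vanishes for $1\le t\le2$. Adding the uniform force $V'(t)$ to it then replaces a Navier--Stokes solution $u$ by $u(t,x-\int_0^tV)+V(t)$. This is the same flow seen from a frame that moves and returns to its starting point, and it coincides with $u$ for $t\ge2$.

\begin{theorem}[Anomalous dissipation and frame dependence]\label{thm:frame}
Let $0<\delta<1$. There are a number $\kappa\in[0,\delta]$, a solenoidal force $f\in C^\infty([0,3];C^\alpha)$ and smooth solenoidal forces $f^\nu\to f$ in $C([0,3];C^\alpha)$, for every $\alpha<1$, all vanishing for $1\le t\le2$, such that the following holds for all $c_1,c_2>0$.
\begin{itemize}
\item[(a)] The solution $u^\nu$ of \eqref{eq:NS} with $\mu\equiv\nu$ and force $f^\nu$, or $f^\nu+V'$, is smooth. As $\nu\to0$,
\[
\int_0^2 2\nu\|\nabla^su^\nu\|^2dt\to\tfrac12(1-\kappa^2),\qquad \limsup\|u^\nu(3)\|\le\kappa .
\]
\item[(b)] For every $k\ge1$, the discrete solution with $\mu_0=0$ and force $f$ satisfies, as $h\to0$,
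\[
\int_0^3\D\,dt\to0,\qquad u_h(3)\to u_0\ \text{ in }L^2 .
\]
\item[(c)] For $k=1$, the discrete solution with $\mu_0=0$ and force $f+V'$ satisfies, as $h\to0$,
\[
\int_0^2\D\,dt\to\tfrac12(1-\kappa^2),\qquad \limsup\|u_h(3)\|\le\kappa .
\]
\end{itemize}
Statements (b) and (c) also hold for the discrete equations of \cite{BCCPV}, on these meshes and with the same initial values.
\end{theorem}

The flow mixes the vertical velocity, pauses, and unmixes it. The ingredients of this design are known: time reversal \cite{Dep,CCS,HT}, alternating shears \cite{DEIJ,EL}, and the embedding of a passive scalar in a forced three-dimensional flow \cite{BDL,Che}. Part (a) is a result of the type proved in \cite{BDL,Che}, and serves as the reference. The new statements are (b) and (c). Constants in this section may depend on $\delta$, $\alpha$ and $V$.

\subsection{The mixing flow}

Let $\lambda_n=2^{n^3}$ for $n\ge0$, and $\lambda_{-1}=0$. Let $T_n=c\,2^{-n^{5/2}}$, where $c$ is chosen so that $\sum_nT_n=1$, and put $t_n=\sum_{m<n}T_m$. We write $A_n\preceq B_n$ if $A_n\le C2^{Cn^2}B_n$. For example, $\lambda_{n+1}\preceq\lambda_n$.

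Put $\delta_n=4^{-n}\delta^2/64$. Choose smooth $1$-periodic functions $\chi_n$ with $\chi_n(s)=s$ on $[0,1-\delta_n]$, $|\chi_n|\le1$ and $|\chi_n^{(r)}|\le C_r\delta_n^{-r}$. Choose $0\le\zeta_n\in C_c^\infty(t_n,t_{n+1})$ with integral one and $|\zeta_n^{(r)}|\le C_rT_n^{-1-r}$. Let $(i,j)=(1,2)$ for even $n$ and $(i,j)=(2,1)$ for odd $n$. On $[t_n,t_{n+1}]$ define the shear flow
\[
v=-\zeta_n(t)g_n(x_j)e_i,\qquad g_n(s)=\lambda_n^{-1}\chi_n\bigl((\lambda_{n+1}-\lambda_{n-1})s\bigr).
\]
Set $v=0$ on $[1,2]$ and $v(t)=-v(3-t)$ on $[2,3]$, and let $f=\partial_tv$. We have $\|g_n\|_{C^r}\preceq\lambda_n^{r-1}$ for each $r\ge0$, so $f$ has the stated regularity.

Let $\theta$ solve $\partial_t\theta+v\cdot\nabla\theta=0$ on $[0,1)$ with $\theta(0)=\theta_0$. Thus $\theta(t_{n+1},x)=\theta(t_n,x+g_n(x_j)e_i)$ and $|\theta|\le\sqrt2$.

\begin{lemma}\label{lem:mix}
For $t\le t_{n+1}$ we have $\|\nabla\theta\|_\infty\preceq\lambda_n$ and $\|\nabla^2\theta\|_\infty\preceq\lambda_n^2$. There is $\bar\theta\in L^2$ with
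\[
\|\theta(t_n)-\bar\theta\|_{H^{-1}}\le2/\lambda_n,\qquad \kappa:=\|\bar\theta\|\le\delta .
\]
\end{lemma}

\begin{proof}
Let $l_n=C4^n\lambda_{n+1}/\lambda_n$, with $C$ so large that $1+\|g_n'\|_\infty\le l_n$ and $\|g_n''\|_\infty\le l_n^2\lambda_n$. The product $L_n=l_0\cdots l_{n-1}$ satisfies $\lambda_n\le L_n\preceq\lambda_n$. By the chain rule and induction, $\|\nabla\theta\|_\infty\lesssim L_{n+1}$ and $\|\nabla^2\theta\|_\infty\lesssim(n+1)L_{n+1}^2$ for $t\le t_{n+1}$.

Next, $\|\partial_t\theta\|_{H^{-1}}\le\|v\|_\infty$ and $\int_{t_n}^1\|v\|_\infty dt\le2/\lambda_n$. So $\theta(t)$ has a weak limit $\bar\theta$ as $t\to1$, with the stated rate.

Finally let $w_n=\sqrt2\cos2\pi(\lambda_nx_i+\lambda_{n-1}x_j)$, so that $w_0=\theta_0$. Then $w_n(x+g_n(x_j)e_i)=w_{n+1}(x)$ outside a set of measure $\delta_n$. Hence $\|\theta(t_n)-w_n\|\le\sum_m(8\delta_m)^{1/2}\le\delta$. Since $w_n\rightharpoonup0$, we get $\|\bar\theta\|\le\delta$.
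\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frame}(a)]
Let $m$ be the least positive integer with $\nu\lambda_m^2\ge m$. As $\nu\to0$, we have $m\to\infty$ and $\nu\preceq\lambda_m^{-2}$. Let $v^\nu=0$ on $[t_m,3-t_m]$ and $v^\nu=v$ elsewhere, and put $f^\nu=\partial_tv^\nu-\nu\Delta v^\nu$. Then
\[
\nu\|\Delta v^\nu\|_{C^\alpha}\preceq\lambda_m^{\alpha-1}T_m^{-1}\to0,\qquad \nu\|\nabla v^\nu\|^2\preceq\lambda_m^{-2}T_m^{-2}\to0 .
\]
In particular $f^\nu\to f$. By the change of frame above, it suffices to treat the force $f^\nu$. The solution is $u^\nu=v^\nu+\theta^\nu e_3$, with zero pressure, where $\partial_t\theta^\nu+v^\nu\cdot\nabla\theta^\nu=\nu\Delta\theta^\nu$. The energy estimate for $\theta^\nu-\theta$ and the monotonicity of $T_n\lambda_n^2$ give
\[
\|\theta^\nu(t_m)-\theta(t_m)\|^2\le\nu\int_0^{t_m}\|\nabla\theta\|^2dt\preceq T_m,
\]
and $2^{Cm^2}T_m\to0$. On $[t_m,2]$, $\theta^\nu$ solves the heat equation. For $1\le s\le2$,
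\[
\|e^{s\nu\Delta}(\theta(t_m)-\bar\theta)\|\lesssim\nu^{-1/2}\lambda_m^{-1}\le m^{-1/2}.
\]
Hence $\theta^\nu(2)\to\bar\theta$ in $L^2$. Both claims follow from the energy equality for $\theta^\nu$.
\end{proof}

\subsection{The discrete solution in the frame at rest}

Let $v_h=Pv$ in case (b), and $v_h=Pv+V$ in case (c). On these meshes $P$ is the tensor product of one-dimensional projections $P_1,P_2,P_3$. So at each time $v_h$ is a shear flow or a constant, and $\div v_h=0$, $v_h\cdot\nabla v_h=0$. The discrete solution is
\[
u_h=v_h+\theta_he_3,\qquad p_h=0,\qquad \tu_1=\tth e_3,\qquad \tu_2=0,
\]
where $\theta_h,\tth$ do not depend on $x_3$, start from $(P\theta_0,0)$, and solve
\begin{equation}\label{eq:sc}
(\partial_t\theta_h+v_h\cdot\nabla\theta_h,w_h)=(\tth,v_h\cdot\nabla w_h)\quad\forall w_h\in S_h,\qquad
\partial_t\tth+\gamma\tth=-\Pp(v_h\cdot\nabla\theta_h).
\end{equation}
Here $\gamma=\tau_1^{-1}=c_2\|u_h\|_\infty/h$. To check this, insert these fields in \eqref{eq:mom}--\eqref{eq:s2}, average the test functions over $x_3$, and use uniqueness. By Remark~\ref{rem:diff}, the same fields solve the equations of \cite{BCCPV}. Note that $\D=\gamma\|\tth\|^2$.

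For a function $\vartheta(t)\in S_h$, put $Y^2=\|\theta_h-\vartheta\|^2+\|\tth\|^2$. Testing \eqref{eq:sc} with $\theta_h-\vartheta$ and $\tth$ gives
\begin{equation}\label{eq:Y}
\frac12\frac{dY^2}{dt}+\gamma\|\tth\|^2=-(\partial_t\vartheta+v_h\cdot\nabla\vartheta,\ \theta_h-\vartheta+\tth).
\end{equation}
For $\vartheta=0$ this is the energy balance
\begin{equation}\label{eq:scen}
2\int_0^t\D\,ds=\|P\theta_0\|^2-\|\theta_h(t)\|^2-\|\tth(t)\|^2 .
\end{equation}
For $\vartheta=P\theta$ and $t\in[t_n,t_{n+1}]$, Lemma~\ref{lem:mix} and \eqref{eq:proj} give
\begin{equation}\label{eq:res}
\|\partial_t\vartheta+v_h\cdot\nabla\vartheta\|=\bigl\|\Pp(v\cdot\nabla\theta)-\Pp v\cdot\nabla\theta-v_h\cdot\nabla\Pp\theta\bigr\|\preceq h\lambda_n\zeta_n(t).
\end{equation}
By \eqref{eq:Y}, $Y$ grows at most by the time integral of this residual.

For $0<\beta<1$, let $s_\beta=t_n$, where $n$ is the largest integer with $\lambda_n\le h^{-\beta}$. Then $2^{Cn^{5/2}}=h^{-o(1)}$ and $\lambda_n=h^{-\beta+o(1)}$. Consequently
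\begin{equation}\label{eq:track}
\|(\theta_h-\theta)(s_\beta)\|+\|\tth(s_\beta)\|\le h^{1-\beta-o(1)},\qquad
\sup_{s_\beta\le t\le1}\bigl(\|v\|_\infty+\|v_h\|_\infty\bigr)\le h^{\beta-o(1)} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:frame}(b)]
Let $s=s_{2/3}$. On $[s,3-s]$ let $\vartheta$ be the unstabilised Galerkin solution,
\[
\partial_t\vartheta+P(v_h\cdot\nabla\vartheta)=0,\qquad \vartheta(s)=P\theta(s).
\]
Its norm is constant and equals $1-o(1)$. Since $v_h(3-t)=-v_h(t)$, we have $\vartheta(3-s)=\vartheta(s)$. The right-hand side of \eqref{eq:Y} is now $-(v_h\cdot\nabla\vartheta,\tth)$. For small $h$, and as long as $Y\le1/4$, we have $\|u_h\|_\infty\ge\|\theta_h\|\ge1/2$. Hence
\[
\frac{dY^2}{dt}\le\frac{\|v_h\cdot\nabla\vartheta\|^2}{2\gamma}\lesssim\frac{\|v_h\|_\infty^2}{h}\le h^{1/3-o(1)} .
\]
By \eqref{eq:track} and continuity,
\begin{equation}\label{eq:small}
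\|\tth\|^2\le Y^2\le h^{1/3-o(1)}\qquad\text{on }[s,3-s].
\end{equation}
On $[3-s,3]$ we continue with $\vartheta(t)=P\theta(3-t)$. By \eqref{eq:res}, its residual has integral at most $h^{1/3-o(1)}$. So $u_h(3)=\theta_h(3)e_3\to u_0$, and \eqref{eq:scen} shows that the dissipation tends to zero.
\end{proof}

\subsection{The discrete solution in the moving frame}

On $[0,1]$ the solutions of cases (b) and (c) coincide. We must show that the uniform motion removes all the oscillations present at $t=1$, and nothing else. A large value of $\|u_h\|_\infty$ would weaken the damping, so we must also exclude concentration.

\begin{proof}[Proof of Theorem~\ref{thm:frame}(c)]
\textbf{Step 1:} \emph{Low frequencies at $t=1$.} By \eqref{eq:sc}, $(\partial_t\theta_h,\psi)=(\theta_h+\tth,v_h\cdot\nabla P\psi)$. Thus $\|\partial_t\theta_h\|_{H^{-1}}\lesssim\|v_h\|_\infty$. By \eqref{eq:track}, $\theta_h(1)-\bar\theta$ is the sum of a function of size $h^{1-\beta-o(1)}$ in $L^2$ and a function of size $h^{\beta-o(1)}$ in $H^{-1}$. Put $\Lambda=h^{-0.999}$ and take $0.999<\beta<1$. For the Fourier coefficients, indexed by $\xi\in\mathbb Z^2$, this gives
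\begin{equation}\label{eq:low}
\sum_{|\xi|_\infty\le\Lambda}\bigl|\widehat{\theta_h}(1,\xi)-\widehat{\bar\theta}(\xi)\bigr|^2\to0 .
\end{equation}

\textbf{Step 2:} \emph{No concentration up to $t=3/2$.} Let $\phi=\phi(x_2)\ge0$ be Lipschitz, and $\eta=\Pp(\phi\theta_h)$. Testing \eqref{eq:sc} with $\phi\theta_h-\eta$ and $\phi\tth$ gives
\begin{multline*}
\frac12\frac d{dt}\int\phi(\theta_h^2+\tth^2)+\gamma\int\phi\tth^2
=\tfrac12(\theta_h^2,v_h\cdot\nabla\phi)+(v_h\cdot\nabla\theta_h,\eta)\\
+\bigl(\tth,\ \theta_hv_h\cdot\nabla\phi-v_h\cdot\nabla\eta+\Pp(\phi P(v_h\cdot\nabla\theta_h))\bigr).
\end{multline*}
By \eqref{eq:inv} and \eqref{eq:comm}, the right-hand side is $\lesssim\|v_h\|_\infty\|\phi'\|_\infty$. Fix a layer of cells $\{mh<x_2<(m+1)h\}$. Choose $\phi\le1$ equal to one on it, with support of width $O(h^{1/4})$ and $|\phi'|\le h^{-1/4}$. Integrate from $s_{1/2}$ to $1$, using \eqref{eq:track} and $|\theta|\le\sqrt2$. We find that the integral of $\theta_h(1)^2$ over the layer is at most $h^{1/4-o(1)}$.

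Combine this with \eqref{eq:small} at $t=1$ and the inverse inequality in $x_2$. For small $h$ we obtain, at $t=1$,
\begin{equation}\label{eq:line}
\int_0^1\bigl(\theta_h^2+(P_2\tth)^2\bigr)dx_1\le h^{-4/5}\qquad\text{for every }x_2 .
\end{equation}
On $[1,\frac32]$ we have $v_h=V_1e_1$. For each fixed $x_2$, the pair $(\theta_h,P_2\tth)$ then solves the one-dimensional version of \eqref{eq:sc}, whose energy does not increase. So \eqref{eq:line} persists. The inverse inequality in $x_1$ gives $\|\theta_h\|_\infty\lesssim h^{-9/10}$, that is,
\begin{equation}\label{eq:gam}
\gamma\lesssim h^{-19/10}\qquad\text{on }[1,\tfrac32].
\end{equation}

\textbf{Step 3:} \emph{Damping of a discrete Fourier mode.} For an integer $-N/2<r\le N/2$, let $\psi_r$ be the piecewise linear interpolant of $e^{2\pi\mathrm irx}$, normalised in $L^2(0,1)$. These functions form an orthonormal basis of the one-dimensional finite element space, and $|\psi_r|\le\sqrt3$. Direct integration gives $\psi_r'=\mathrm i\omega_r\psi_r+d_r\tilde\psi_r$, where
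\[
\omega_r=\frac{3\sin2\pi rh}{h(2+\cos2\pi rh)},\qquad d_r=\frac{\sqrt3\,(1-\cos2\pi rh)}{h(2+\cos2\pi rh)} .
\]
The functions $\tilde\psi_r$, $r\ne0$, are orthonormal and orthogonal to the finite element space. We set $\tilde\psi_0=0$. Note that $|\omega_r|+d_r\lesssim h^{-1}$ and $d_r\simeq hr^2$.

Let $a_\xi$ be the coefficient of $\theta_h$ along $\psi_{\xi_1}\otimes\psi_{\xi_2}$. Let $b_{\xi,1}$ and $b_{\xi,2}$ be the coefficients of $\tth$ along $\tilde\psi_{\xi_1}\otimes\psi_{\xi_2}$ and $\psi_{\xi_1}\otimes\tilde\psi_{\xi_2}$. On $[1,2]$, system \eqref{eq:sc} becomes
\begin{equation}\label{eq:mode}
a_\xi'=\sum_{j=1,2}V_j\bigl(-\mathrm i\omega_{\xi_j}a_\xi+d_{\xi_j}b_{\xi,j}\bigr),\qquad
b_{\xi,j}'=-\gamma b_{\xi,j}-V_jd_{\xi_j}a_\xi .
\end{equation}
The remaining part of $\tth$ only decays, and tends to zero by \eqref{eq:small} at $t=1$. The modal energy $\mathcal E_\xi=|a_\xi|^2+|b_\xi|^2$ satisfies $\mathcal E_\xi'=-2\gamma|b_\xi|^2$.

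On $J_j$ we have $V=V_0e_j$, so $\gamma\gtrsim h^{-1}$. Suppose that $\gamma\le\Gamma$ there, and let $\xi_j\ne0$. Write $a=a_\xi$, $b=b_{\xi,j}$, $d=V_0d_{\xi_j}$ and $\omega=V_0\omega_{\xi_j}$. Since $d+|\omega|\lesssim\gamma$,
\[
\frac d{dt}\operatorname{Re}(a\bar b)=d\,(|b|^2-|a|^2)-\operatorname{Re}\bigl((\gamma+\mathrm i\omega)a\bar b\bigr)\le-\frac d2|a|^2+\frac{C\gamma^2}{d}|b|^2 .
\]
Integrate over $J_j$ and use $2\int_{J_j}\gamma|b_\xi|^2dt\le\mathcal E_\xi(1)$. This gives $\int_{J_j}\mathcal E_\xi\,dt\lesssim(d^{-1}+\Gamma d^{-2}+h)\mathcal E_\xi(1)\lesssim\Gamma d^{-2}\mathcal E_\xi(1)$. By monotonicity,
\begin{equation}\label{eq:damp}
\mathcal E_\xi(t)\lesssim\min\{1,\ \Gamma h^{-2}\xi_j^{-4}\}\,\mathcal E_\xi(1)\qquad\text{for }\sup J_j\le t\le2 .
\end{equation}

\textbf{Step 4:} \emph{High frequencies disappear.} By \eqref{eq:gam}, for $j=1$ the factor in \eqref{eq:damp} is $\lesssim\min\{1,(\Lambda_1/\xi_1)^4\}$ with $\Lambda_1=h^{-39/40}$. Since $\sum_\xi\mathcal E_\xi(1)\le1$, the Cauchy--Schwarz inequality gives
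\[
\|\theta_h\|_\infty\le3\sum_\xi|a_\xi|\lesssim(\Lambda_1N)^{1/2}=h^{-79/80}\qquad\text{on }[\tfrac32,2].
\]
So $\gamma\lesssim h^{-159/80}$ on $J_2$. For $j=2$ the factor in \eqref{eq:damp} is therefore $\lesssim(\Lambda_2/\xi_2)^4$ with $\Lambda_2=h^{-319/320}$. Both $\Lambda_1$ and $\Lambda_2$ are $o(\Lambda)$. Hence $\sum_{|\xi|_\infty>\Lambda}\mathcal E_\xi(2)\to0$.

\textbf{Step 5:} \emph{Low frequencies survive.} The $r$-th Fourier coefficient of $\psi_r$ tends to one as $rh\to0$. So \eqref{eq:low} holds with $a_\xi(1)$ in place of $\widehat{\theta_h}(1,\xi)$. Also $\sum_\xi|b_\xi(1)|^2\to0$. For each fixed $R$, monotonicity gives
\[
\limsup_{h\to0}\sum_{R<|\xi|_\infty\le\Lambda}\mathcal E_\xi(2)\le\sum_{|\xi|_\infty>R}|\widehat{\bar\theta}(\xi)|^2 .
\]
For each fixed $\xi$ we have $d_{\xi_j}\to0$. Then \eqref{eq:mode} gives $b_\xi(2)\to0$ and $|a_\xi(2)|\to|\widehat{\bar\theta}(\xi)|$. Letting $R\to\infty$ and using Step 4, we obtain
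\[
\|\theta_h(2)\|^2+\|\tth(2)\|^2\to\|\bar\theta\|^2=\kappa^2 .
\]
Both claims now follow from \eqref{eq:scen}.
\end{proof}

\begin{corollary}\label{cor:fail}
Let $k\ge1$. Let $u_h^\nu$ be the discrete solution with $\mu=\mu_c=\nu$ and force $f^\nu$, and let $u^\nu$ be the Navier--Stokes solution with the same viscosity and data. Then
\[
\liminf_{h\to0}\ \liminf_{\nu\to0}\ \bigl(u_h^\nu(3)-u^\nu(3),\,u_0\bigr)\ge1-\delta .
\]
\end{corollary}

\begin{proof}
For fixed $h$, continuous dependence for ordinary differential equations shows that $u_h^\nu$ tends to the solution of case (b) as $\nu\to0$. Apply (a) and (b).
\end{proof}

\begin{remark}
The error in Corollary~\ref{cor:fail} is in a Fourier mode of wavenumber one. Its cause is visible in the proof of (b). The energy is carried to the grid scale by a velocity much smaller than $\|u_h\|_\infty$, and the convective subscale responds only to that small velocity. The energy is stored at the grid scale and later returned. A uniform motion sweeps the same oscillations across the mesh, and then they are damped.
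\end{remark}

\section{Conclusions}\label{sec:conc}

The use of dynamic orthogonal subscales as a turbulence model rests on two separate claims. The first is that the numerical dissipation balances the inertial energy flux of the computed flow. For the momentum-conserving method this is true. The four-fifths law holds for all finite-energy data, and under $L^3$ convergence the dissipation tends locally to the Duchon--Robert measure, for any stabilisation constants and any bounded viscosity law of the class considered.

The second claim is that the computed flow is then the physical one. In general this is false. For the flow of Theorem~\ref{thm:frame}, the limiting dissipation is zero in one frame and exactly the Navier--Stokes value in another.

That example uses a mesh aligned with the flow. It remains open whether the failure occurs on unstructured meshes, and whether a stabilisation acting across the streamlines removes it. The extension of the exact laws to no-slip walls and to fully discrete schemes is also left open.

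\end{document}
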